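\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The telescope conjecture and the transfinite radical]{A short proof of the telescope conjecture for artin algebras with vanishing transfinite radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E30 (primary), 16G60, 18E35 (secondary)}
\keywords{Telescope conjecture, cotorsion pair, idempotent ideal, reduced product}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Modl}{\mathrm{Mod}\,}
\newcommand{\modl}{\mathrm{mod}\,}
\newcommand{\stModl}{\underline{\mathrm{Mod}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\spanned}[1]{\langle #1 \rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\clS}{\mathcal{S}}
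\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fR}{\mathfrak{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}

\begin{document}

\begin{abstract}
\v S\v tov\'\i\v cek proved the telescope conjecture for module categories over artin algebras whose transfinite radical is zero. We give a short proof of this theorem which uses only textbook homological algebra, reduced products and Zorn's lemma. The countable telescope conjecture, singular compactness and Hill's lemma are not needed. They are replaced by an elementary lemma on partially defined homomorphisms.
\end{abstract}
\maketitle

\section*{Introduction}

This note gives a direct route between three subjects which were linked by \v S\v tov\'\i\v cek in~\cite{St}:
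\begin{enumerate}
\item cotorsion pairs whose right hand class is closed under unions of chains;
\item idempotent ideals of morphisms between finitely generated modules;
\item the transfinite radical of an artin algebra.
\end{enumerate}

The background is the telescope conjecture, which asks whether smashing subcategories of a compactly generated triangulated category are generated by compact objects. In general the answer is negative~\cite{Kel}. For stable module categories of selfinjective artin algebras, Krause and Solberg~\cite{KrS} turned the question into one about cotorsion pairs, and Angeleri H\"ugel, \v Saroch and Trlifaj~\cite{AST} showed that it amounts to these pairs being of finite type. The main theorem of~\cite{St} says that over an artin algebra $\Lambda$ with $\rad_\Lambda^*=0$, a hereditary cotorsion pair $(\A,\B)$ is of finite type as soon as $\B$ is closed under unions of well ordered chains. We prove this statement, with the same hypotheses, as Theorem~\ref{thm:main}.

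The deepest part of the original proof is imported from the solution of the countable telescope conjecture by \v Saroch and \v S\v tov\'\i\v cek \cite[Theorems 3.5, 4.8 and 4.9]{SS}. There one first shows that $(\A,\B)$ is of countable type, using systems of submodules for all uncountable regular cardinals and a form of Shelah's singular compactness theorem. One then analyzes the countably generated modules in $\A$ and describes $\B$ by an ideal $\fI$ of $\modl\Lambda$. In~\cite{St}, these results are combined with Hill's lemma to show that $\fI$ is idempotent, and an induction along the transfinite powers of the radical finishes the proof. \v Saroch~\cite[Theorem 6.1]{Sa} later obtained countable type and definability for non-hereditary pairs with $\B$ closed under direct limits; see also the exposition~\cite{Pa}. His argument is again an induction on cardinals with dense systems of submodules, and it also uses elementary cogenerators. We know of no earlier proof of Theorem~\ref{thm:main} which avoids these methods.

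Our proof does not pass through countable type. Its main point is Lemma~\ref{lem:support}: given $A\in\A$ and $C\in\B$, every $a\in A$ has a \emph{finite} support such that any partial homomorphism from $A$ to $C$ agrees with a global one at all elements whose support lies in its domain. Zorn's lemma then shows that $\B$ is closed under pure submodules. Idempotency of $\fI$ comes from applying one reduced product construction twice, and the structure theorem for idempotent ideals from choosing a minimal supplement.

Several ideas are borrowed. Lifting a map from a reduced product to the product is the device of \cite[Lemmas 2.3 and 2.5]{SS} and \cite[Lemma 4.2]{Sa}. What we add is to index the product by \emph{all} partial homomorphisms, whatever the size of their domains, so that a single choice of supports serves all cardinalities. The proof of Proposition~\ref{prop:pure} combines these supports with the closing-off argument of Kaplansky~\cite{Kap} and Raynaud and Gruson~\cite{RG}, and with the successive approximation underlying the Mittag-Leffler arguments of Bazzoni and Herbera \cite[Theorem 2.5]{BH} and of \cite[Proposition 2.7]{SS}. Composing two approximations in order to reach a product of ideals is familiar from the work of Fu and Herzog~\cite{FH}.

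\section{Preliminaries}
\label{sec:prelim}

Throughout, $R$ is a left noetherian ring and $\Lambda$ is an artin algebra. We write $\Modl R$ for the category of left $R$-modules and $\modl R$ for the subcategory of finitely generated, equivalently finitely presented, modules. The submodule generated by a set $S$ is denoted by $\spanned S$.

For a class $\clS$ of modules, put $\clS^\perp=\Ker\Ext^1_R(\clS,-)$ and ${}^\perp\clS=\Ker\Ext^1_R(-,\clS)$. A \emph{cotorsion pair} $(\A,\B)$ is given by classes with $\A={}^\perp\B$ and $\B=\A^\perp$. Both classes are closed under extensions, and $\B$ is closed under products. The pair is \emph{hereditary} if $\Ext^i_R(\A,\B)=0$ for all $i\ge1$. It is of \emph{finite} (\emph{countable}) \emph{type} if $\B=\clS^\perp$ for a set $\clS$ of finitely (countably) generated modules. We consider the telescope conjecture for module categories in the form of \cite[Conjecture (B)]{St}.

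\begin{conj}
A hereditary cotorsion pair in $\Modl\Lambda$ whose right hand class is closed under direct limits is of finite type.
\end{conj}

A submodule $M\subseteq C$ is \emph{pure} if every morphism from a module in $\modl R$ to $C/M$ lifts to $C$. Let $M^+=\Hom_\Z(M,\Q/\Z)$. We use the following standard facts, valid for all modules $M$ and $A$; see \cite[\S\S3.2 and 5.3]{EJ}.
\begin{enumerate}
\item[(D1)] The evaluation map embeds $M$ in $M^{++}$ as a pure submodule.
\item[(D2)] $\Ext^1_R(A,M^{++})\cong\Tor_1^R(M^+,A)^+$.
\item[(D3)] $\Tor_1^R(M^+,X)\cong\Ext^1_R(X,M)^+$, naturally in $X\in\modl R$.
\end{enumerate}

Let $\C$ be a \emph{Krull-Schmidt category}, that is, a skeletally small additive category whose objects are finite direct sums of objects with local endomorphism rings. Its \emph{radical} $\rad_\C$ is the two-sided ideal generated by the non-isomorphisms between indecomposable objects. The finite powers of $\rad_\C$ have their usual meaning. Following Prest~\cite{P}, for a limit ordinal $\beta$ and $1\le n<\omega$ one sets
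\[
\rad_\C^\beta=\bigcap_{\alpha<\beta}\rad_\C^\alpha,
\qquad
\rad_\C^{\beta+n}=(\rad_\C^\beta)^{n+1}.
\]
The intersection of all these powers is the \emph{transfinite radical} $\rad_\C^*$, written $\rad_\Lambda^*$ when $\C=\modl\Lambda$. An ideal $\fR$ is \emph{idempotent} if $\fR^2=\fR$. In that case the ideals containing $\fR$ are closed under products and intersections. Hence every idempotent ideal contained in $\rad_\C$ is contained in $\rad_\C^*$.

\section{Idempotent ideals in Krull-Schmidt categories}
\label{sec:idemp}

As in~\cite{St}, we say that $\C$ has \emph{local d.c.c.\ on ideals} if every descending sequence of ideals becomes stationary on each group $\Hom_\C(X,Y)$. This holds for $\modl\Lambda$, where an ideal meets $\Hom_\Lambda(X,Y)$ in a submodule over the centre of $\Lambda$, and $\Hom_\Lambda(X,Y)$ has finite length over the centre.

The following is \cite[Theorem 8]{St}, with the addition that the radical part can be chosen idempotent.

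\begin{thm} \label{thm:idemp}
Let $\fI$ be an idempotent ideal of a Krull-Schmidt category $\C$ with local d.c.c.\ on ideals, and let $\fJ$ be the ideal generated by the identity morphisms in $\fI$. Then $\fI=\fJ+\fR$ for an idempotent ideal $\fR\subseteq\rad_\C^*$.
\end{thm}

\begin{proof}
Call an ideal $\fR\subseteq\rad_\C$ a \emph{supplement} if $\fI=\fJ+\fR$. The ideal $\fI$ is generated by its morphisms between indecomposable objects. Such a morphism lies in $\fJ$ if it is invertible and in $\rad_\C$ otherwise. Thus $\fI\cap\rad_\C$ is a supplement.

By local d.c.c., the intersection of a non-empty chain of supplements coincides on each $\Hom_\C(X,Y)$ with a member of the chain, so it is a supplement. Zorn's lemma yields a minimal supplement $\fR$. Since
\[ \fI=\fI^2=(\fJ+\fR)^2\subseteq\fJ+\fR^2\subseteq\fI, \]
the ideal $\fR^2$ is a supplement too. Hence $\fR^2=\fR$, and therefore $\fR\subseteq\rad_\C^*$.
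\end{proof}

\section{Reduced products and pure submodules}
\label{sec:pure}

In this section and the next, \emph{$(\A,\B)$ is a hereditary cotorsion pair in $\Modl R$ such that $\B$ is closed under unions of well ordered chains}.

Let $\fF$ be a filter on a set $I$ and let $(B_i)_{i\in I}$ be a family of modules. We denote by $\Sigma_\fF B_i$ the submodule of $\prod_{i\in I}B_i$ formed by the elements which vanish on some member of $\fF$. The \emph{reduced product} is
\[
\Pi_\fF B_i=\Bigl(\prod_{i\in I}B_i\Bigr)\Big/\Sigma_\fF B_i
\;\cong\;\varinjlim_{J\in\fF}\;\prod_{i\in J}B_i .
\]
The second description shows that reduced products of exact sequences are exact. Our assumptions on the pair enter through the next lemma; compare \cite[Lemma 2.2]{SS}.

\begin{lem} \label{lem:closure}
If all $B_i$ belong to $\B$, then so do $\Sigma_\fF B_i$ and $\Pi_\fF B_i$.
\end{lem}

\begin{proof}
An infinite directed set is the union of a well ordered chain of directed subsets of smaller cardinality \cite[Lemma 1.6]{AR}. By induction on the size of the index set, $\B$ is therefore closed under directed unions. The module $\Sigma_\fF B_i$ is the directed union of the products $\prod_{i\notin J}B_i$ with $J\in\fF$, so it lies in $\B$. For $A\in\A$, the outer terms of the exact sequence
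\[ \Ext^1_R\bigl(A,\textstyle\prod B_i\bigr)\to\Ext^1_R(A,\Pi_\fF B_i)\to\Ext^2_R(A,\Sigma_\fF B_i) \]
now vanish, whence $\Pi_\fF B_i\in\B$.
\end{proof}

We come to the finite supports mentioned in the introduction.

\begin{lem} \label{lem:support}
Let $A\in\A$ and $C\in\B$. One can assign to each $a\in A$ a finite set $N(a)\subseteq A$ containing $a$ so that the following holds. For every submodule $U\subseteq A$ and every homomorphism $h\colon U\to C$, there is a homomorphism $h'\colon A\to C$ with
\[ h'(a)=h(a)\quad\text{whenever } N(a)\subseteq U. \]
\end{lem}

\begin{proof}
Let $H$ be the set of all homomorphisms $h\colon U_h\to C$ defined on submodules $U_h$ of $A$. For a finite set $F\subseteq A$ put $H_F=\{h\in H\mid F\subseteq U_h\}$. Since $H_F\cap H_G=H_{F\cup G}$, these sets form a basis of a filter $\fF$ on $H$. Define a map of sets $e\colon A\to C^H$ by
\[
e(a)_h=\begin{cases} h(a)&\text{if } a\in U_h,\\ 0&\text{otherwise.}\end{cases}
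\]
For $a,b\in A$ and $r\in R$, the element $e(ra+b)-re(a)-e(b)$ vanishes on $H_{\{a,b\}}$. Thus $e$ induces a homomorphism $A\to C^H/\Sigma_\fF C$. As $\Ext^1_R(A,\Sigma_\fF C)=0$ by Lemma~\ref{lem:closure}, it lifts to a homomorphism $e'\colon A\to C^H$.

For each $a$, the difference $e'(a)-e(a)$ lies in $\Sigma_\fF C$. So it vanishes on $H_{N(a)}$ for some finite set $N(a)$, which we may take to contain $a$. Given $h\in H$, let $h'$ be the $h$-th coordinate of $e'$.
\end{proof}

For $S\subseteq A$ we write $N(S)=\bigcup_{a\in S}N(a)$, and we call $S$ \emph{closed} if $N(S)=S$. Any union of closed sets is closed.

\begin{prop} \label{prop:pure}
The class $\B$ is closed under pure submodules.
\end{prop}

\begin{proof}
Let $M$ be pure in $C\in\B$, let $p\colon C\to C/M$ be the projection, and let $A\in\A$. Since $\Ext^1_R(A,C)=0$, it suffices to show that every $f\colon A\to C/M$ factors through $p$. Choose $N$ for $A$ and $C$ by Lemma~\ref{lem:support}. By a \emph{lifting over} a subset $S\subseteq A$ we mean a homomorphism $h\colon\spanned S\to C$ with $ph=f|_{\spanned S}$. We first observe:
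\begin{itemize}
\item[$(*)$] If $h$ is a lifting over $N(S)$, and $S\subseteq T\subseteq A$ with $T\setminus S$ finite, then some lifting over $T$ agrees with $h$ on $S$.
\end{itemize}
Indeed, Lemma~\ref{lem:support} gives $h'\colon A\to C$ which agrees with $h$ on $S$. Then $f-ph'$ induces a morphism from the finitely generated module $\spanned T/\spanned S$ to $C/M$. By purity there is $d\colon\spanned T\to C$ vanishing on $S$ with $pd=(f-ph')|_{\spanned T}$. The required lifting is $h'|_{\spanned T}+d$.

By Zorn's lemma, there is a pair $(S,h)$, maximal with respect to extension, such that $S$ is closed and $h$ is a lifting over $S$. Let $a\in A$ and put
\[ S_0=S,\qquad S_{n+1}=N(S_n)\cup\{a\}. \]
These sets increase. Each $N(S_n)\setminus S$ is finite, because $S$ is closed and supports are finite. Starting from $h_0=h$, we therefore obtain from $(*)$ liftings $h_n$ over $N(S_n)$ such that $h_{n+1}$ agrees with $h_n$ on $S_n$. The restrictions $h_n|_{\spanned{S_n}}$ combine to a lifting over the closed set $\bigcup_nS_n$ which extends $h$. Maximality gives $a\in S$. Thus $S=A$ and $f=ph$.
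\end{proof}

\section{Telescope conjecture for module categories}
\label{sec:tcmc}

We attach to $(\A,\B)$ the following ideal of $\modl R$:
\[ \fI=\{g\mid \Ext^1_R(g,B)=0\text{ for all }B\in\B\}. \]
Thus $g\colon X\to Y$ lies in $\fI$ precisely when it factors through every epimorphism onto $Y$ with kernel in $\B$, and $1_X\in\fI$ precisely when $X\in\A$. Everything else we need about $\fI$ follows from one construction.

\begin{lem} \label{lem:approx}
Every module $E$ admits an epimorphism $\pi_E\colon E'\to E$ with kernel in $\B$ and with the following property. If $X\in\modl R$ and $u\colon X\to E$ factors through $\pi_E$, then $u$ is a composite $X\overset g\to Z\to E$ with $Z\in\modl R$ and $g\in\fI$.
\end{lem}

\begin{proof}
First consider a finitely generated module $Z$. For each $g\colon X\to Z$ outside $\fI$, with $X$ in a fixed skeleton of $\modl R$, choose $B_g\in\B$ and $\xi_g\in\Ext^1_R(Z,B_g)$ whose pullback along $g$ is non-zero. Put $B_Z=\prod_gB_g\in\B$ and represent $(\xi_g)_g\in\Ext^1_R(Z,B_Z)$ by
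\[ 0\longrightarrow B_Z\longrightarrow Z'\overset{\pi_Z}\longrightarrow Z\longrightarrow0. \]
By construction, every morphism of $\modl R$ which factors through $\pi_Z$ lies in $\fI$.

For general $E$, let $Z$ range over the finitely generated submodules of $E$. Let $\fF$ be the filter with a basis formed by the sets $\{Z\mid Z\supseteq Z_0\}$, where $Z_0\subseteq E$ is finitely generated. We have an exact sequence
\[ 0\longrightarrow\Pi_\fF B_Z\longrightarrow\Pi_\fF Z'\longrightarrow\Pi_\fF Z\longrightarrow0, \]
whose first term is in $\B$ by Lemma~\ref{lem:closure}. Let $\delta\colon E\to\Pi_\fF Z$ send $x$ to the class of a family with value $x$ at each $Z$ containing $x$. We define $\pi_E$ by pulling the sequence back along $\delta$.

If $u\colon X\to E$ factors through $\pi_E$, then $\delta u$ lifts to $\Pi_\fF Z'=\varinjlim_{Z_0}\prod_{Z\supseteq Z_0}Z'$. Since $X$ is finitely presented, the lift is given by homomorphisms $u_Z\colon X\to Z'$ for all sufficiently large $Z$. For each $x\in X$ we have $\pi_Zu_Z(x)=u(x)$ once $Z$ is large enough. Choose $Z$ which works for a finite generating set of $X$. Then $u$ is the composite of $\pi_Zu_Z\in\fI$ with the inclusion $Z\subseteq E$.
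\end{proof}

The next proposition takes the place of \cite[Lemma 14]{St} and \cite[Theorem 4.9]{SS}.

\begin{prop} \label{prop:ideal}
The ideal $\fI$ is idempotent, and
\[ \B=\{M\in\Modl R\mid\Ext^1_R(g,M)=0\text{ for all }g\in\fI\}. \]
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be in $\fI$. Applying Lemma~\ref{lem:approx} twice gives epimorphisms
\[ Y''\overset\rho\longrightarrow Y'\overset\pi\longrightarrow Y. \]
The kernel of $\pi\rho$ is an extension of two modules from $\B$, so it lies in $\B$. Hence $f=\pi\rho v$ for some $v$. By the property of $\rho$, we can write $\rho v=wg$ with $g\colon X\to Z$ in $\fI$ and $w\colon Z\to Y'$. By the property of $\pi$, also $\pi w\in\fI$. Thus $f=(\pi w)g\in\fI^2$.

In the displayed equality, the inclusion $\subseteq$ holds by definition. Suppose that $\Ext^1_R(g,M)=0$ for all $g\in\fI$. By (D3), $\Tor_1^R(M^+,g)=0$ for all $g\in\fI$. If $A\in\A$, then $\pi_A$ splits, so the inclusion of any finitely generated submodule $X\subseteq A$ factors through a morphism from $\fI$. All the maps $\Tor_1^R(M^+,X)\to\Tor_1^R(M^+,A)$ are therefore zero. As $\Tor$ commutes with direct limits, $\Tor_1^R(M^+,A)=0$. Now $M^{++}\in\B$ by (D2), and $M\in\B$ by (D1) and Proposition~\ref{prop:pure}.
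\end{proof}

We can now prove the main theorem, \cite[Theorem 16]{St}.

\begin{thm} \label{thm:main}
Suppose that $\Lambda$ is an artin algebra with $\rad_\Lambda^*=0$. If $(\A,\B)$ is a hereditary cotorsion pair in $\Modl\Lambda$ and $\B$ is closed under unions of well ordered chains, then $(\A,\B)$ is of finite type.
\end{thm}

\begin{proof}
Let $\clS$ be a representative set of the finitely generated modules in $\A$. By Proposition~\ref{prop:ideal} the ideal $\fI$ is idempotent, so by Theorem~\ref{thm:idemp} it is generated by the morphisms $1_X$ with $X\in\clS$. The description of $\B$ in Proposition~\ref{prop:ideal} then reads $\B=\clS^\perp$.
\end{proof}

This completes the proof. We add that Lemma~\ref{lem:support} also recovers, for left noetherian rings, the countable type theorem \cite[Theorem 3.5]{SS}. With it we get the fact that $\fI$ is the ideal used in~\cite{St}, and the reformulation of the conjecture in \cite[Proposition 15]{St}.

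Only for this complement do we need filtrations. A module is \emph{$\clS$-filtered} if it is the union of a continuous well ordered chain of submodules which starts at $0$ and has consecutive factors isomorphic to members of $\clS$. If $\clS$ is a set of modules containing $R$, then $\clS$-filtered modules lie in ${}^\perp(\clS^\perp)$ (Eklof's lemma), and every module is the quotient of an $\clS$-filtered module by a submodule from $\clS^\perp$ (the Eklof--Trlifaj theorem); see \cite{ET} and \cite[\S\S3.1 and 3.2]{GT}.

\begin{prop} \label{prop:complement}
Under the standing assumptions on $R$ and $(\A,\B)$:
\begin{enumerate}
\item $(\A,\B)$ is of countable type.
\item $\fI$ consists of the morphisms of $\modl R$ which factor through a module in $\A$.
\item $(\A,\B)$ is of finite type if and only if $\fI$ is generated by identity morphisms.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A\in\A$. By taking a product, choose $C\in\B$ such that $\Ext^1_R(A/U,C)\ne0$ for every submodule $U$ with $A/U\notin\A$. Apply Lemma~\ref{lem:support}. If $S$ is closed, then every homomorphism $\spanned S\to C$ extends to $A$, so $\Ext^1_R(A/\spanned S,C)=0$ and $A/\spanned S\in\A$. By heredity, $\spanned T/\spanned S\in\A$ for all closed sets $S\subseteq T$. Each $a\in A$ lies in the countable closed set $N(a)\cup N(N(a))\cup\dots$. Adjoining these sets one at a time filters $A$ by countably generated modules from $\A$. Eklof's lemma now gives (1).

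(2) A morphism which factors through a module in $\A$ is clearly in $\fI$. Conversely, by (1) and the Eklof--Trlifaj theorem, every $Y$ admits an epimorphism $A\to Y$ with $A\in\A$ and kernel in $\B$. Each $g\colon X\to Y$ in $\fI$ factors through it.

(3) The ``if'' part follows from Proposition~\ref{prop:ideal}. Assume that $\B=\clS^\perp$, where $\clS$ represents $\A\cap\modl R$. As in (2), each $g\in\fI$ factors through a module with an $\clS$-filtration $(A_\alpha)$. It suffices to show by induction that every finitely generated $U\subseteq A_\alpha$ lies in a finitely generated submodule of $A_\alpha$ belonging to $\A$. Limit steps are trivial. Given $U\subseteq A_{\alpha+1}$, enlarge it so that $U+A_\alpha=A_{\alpha+1}$, and choose a finitely generated $V\in\A$ with $U\cap A_\alpha\subseteq V\subseteq A_\alpha$. Then $(U+V)/V\cong A_{\alpha+1}/A_\alpha$, whence $U+V\in\A$.
\end{proof}

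\section{Telescope conjecture for triangulated categories}
\label{sec:triang}

The passage to stable categories is the same as in~\cite[\S5]{St}. Let $\Lambda$ be selfinjective. By \cite[Corollary 7.7]{KrS}, the telescope conjecture holds for $\stModl\Lambda$ provided that, for each hereditary cotorsion pair $(\A,\B)$ with $\B$ closed under direct limits, every module in $\A$ is a direct limit of modules from $\A\cap\modl\Lambda$. By \cite[Corollary 4.6]{AST}, such a pair has this property if and only if it is of finite type. Theorem~\ref{thm:main} therefore gives \cite[Theorem 19]{St}:

\begin{cor}
If $\Lambda$ is a selfinjective artin algebra with $\rad_\Lambda^*=0$, then every smashing localizing subcategory of $\stModl\Lambda$ is generated by finitely generated modules.
\end{cor}

The hypothesis $\rad^*_\Lambda=0$ is known for domestic standard selfinjective algebras~\cite{KeS} and domestic special biserial algebras~\cite{Sch} over an algebraically closed field, and for artin algebras whose Krull-Gabriel dimension is an ordinal \cite[Corollary 8.14]{K}. Explicit selfinjective examples are worked out in \cite[\S6]{St}.

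\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{AST} L.~Angeleri H\"ugel, J.~\v Saroch and J.~Trlifaj, \emph{On the telescope conjecture for module categories}, J. Pure Appl. Algebra \textbf{212} (2008), 297--310.

\bibitem{BH} S.~Bazzoni and D.~Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008), 43--61.

\bibitem{ET} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative homological algebra}, de Gruyter Exp. Math. 30, de Gruyter, 2000.

\bibitem{FH} X.~H.~Fu and I.~Herzog, \emph{Powers of the phantom ideal}, Proc. London Math. Soc. \textbf{112} (2016), 714--752.

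\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, de Gruyter Exp. Math. 41, de Gruyter, 2006.

\bibitem{Kap} I.~Kaplansky, \emph{Projective modules}, Ann. of Math. \textbf{68} (1958), 372--377.

\bibitem{Kel} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.

\bibitem{KeS} O.~Kerner and A.~Skowro\'nski, \emph{On module categories with nilpotent infinite radical}, Compositio Math. \textbf{77} (1991), 313--333.

\bibitem{K} H.~Krause, \emph{The spectrum of a module category}, Mem. Amer. Math. Soc. \textbf{149} (2001), no.~707.

\bibitem{KrS} H.~Krause and \O.~Solberg, \emph{Applications of cotorsion pairs}, J. London Math. Soc. \textbf{68} (2003), 631--650.

\bibitem{Pa} P.~F.~Pacchiarotti, \emph{A proof of the Countable Telescope Conjecture for module categories}, arXiv:2201.10347.

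\bibitem{P} M.~Prest, \emph{Morphisms between finitely presented modules and infinite-dimensional representations}, Algebras and modules II, CMS Conf. Proc. 24, Amer. Math. Soc., 1998, 447--455.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Sa} J.~\v Saroch, \emph{Approximations and Mittag-Leffler conditions---the tools}, Israel J. Math. \textbf{226} (2018), 737--756; arXiv:1612.01138.

\bibitem{SS} J.~\v Saroch and J.~\v S\v tov\'\i\v cek, \emph{The countable Telescope Conjecture for module categories}, Adv. Math. \textbf{219} (2008), 1002--1036; arXiv:0801.3936.

\bibitem{Sch} J.~Schr\"oer, \emph{On the infinite radical of a module category}, Proc. London Math. Soc. \textbf{81} (2000), 651--674.

\bibitem{St} J.~\v S\v tov\'\i\v cek, \emph{Telescope conjecture, idempotent ideals, and the transfinite radical}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1475--1489. Statements are numbered as in arXiv:0802.2189.

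\end{thebibliography}

\end{document}
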